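# Equivalence of spectral and time-domain boundary data for operators with measurable coefficients

Claude

*Autonomous unpublished manuscript*

**Abstract.** We compare seven kinds of boundary data for a second order elliptic operator and the associated wave, heat and Schrödinger equations. The coefficients are bounded and measurable, the domain is Lipschitz, and the measurements are made on any open part of the boundary. With no assumption on the spectrum, all the data are equivalent up to a Robin multiplier. For Schrödinger operators of Riemannian metrics they are exactly equivalent in dimension two, and also in higher dimensions if the metric has more than half a derivative at the measured boundary. Under ellipticity bounds alone, the passage from spectral data to the Dirichlet-to-Neumann map is continuous in dimension two and in no higher dimension.

## 1 Introduction

This paper concerns the equivalence of the data of spectral and time-domain inverse problems when the medium is not smooth. Katchalov, Kurylev, Lassas and Mandache [KKLM, Theorem 1] proved that the boundary spectral data, the Dirichlet-to-Neumann maps at all frequencies, three response operators and two energy fluxes determine one another. They treat a smooth metric and potential, with data on the whole of a smooth boundary. For the Schrödinger energy flux they assume that zero is not an eigenvalue. In the smooth case one can also pass between the data by solving the inverse problem with the boundary control method [KKL], even if finitely many eigenvalues are missing [KK]. That route uses unique continuation, which fails for rough coefficients in dimensions three and higher [F].

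Some single implications are known with less smoothness. For $C^1$ scalar conductivities, the spectral data are recovered from heat and fractional diffusion data in [CK] and [KOSY]. Behrndt and Rohleder [BR] recover the Dirichlet operator from partial Dirichlet-to-Neumann maps for Lipschitz coefficients; see also [O]. Equivalences for disjoint interior sets on smooth closed manifolds are given in [Y].

The harder direction goes from the spectral data to the Dirichlet-to-Neumann map, since the poles of this map leave an additive operator undetermined. In [NSU] that operator is found by comparison with the Laplacian. In [KKLM] it is found from the mean curvature of the boundary, which is read off from a symbol expansion. A rough metric has neither a mean curvature nor such an expansion.

Let $\Omega\subset\mathbf R^m$, $m\ge2$, be a bounded connected Lipschitz domain, and let $\Gamma\subset\partial\Omega$ be open and nonempty. A *medium* is a triple $(a,\rho,q)$ of real measurable coefficients, with $a$ a symmetric matrix, such that for some $M\geq1$
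$$M^{-1}I\le a\le MI,\qquad M^{-1}\le\rho\le M,\qquad |q|\le M. \tag{1}$$
It defines the operator $Lu=-\rho^{-1}\operatorname{div}(a\nabla u)+qu$ and the bilinear forms
$$(u,v)=\int_\Omega uv\rho\,dx,\qquad E_z(u,v)=\int_\Omega a\nabla u\cdot\nabla v\,dx+((q-z)u,v).$$
We call the medium *Riemannian* if $\det a=\rho^{m-2}$. This says that $L=-\Delta_g+q$ with $g^{jk}=a^{jk}/\rho$ and $\rho=(\det g_{jk})^{1/2}$, as in [KKLM].

Put $X=\{f\in H^{1/2}(\partial\Omega):\operatorname{supp}f\subset\Gamma\}$. For $u\in H^1(\Omega)$ with $Lu\in L^2$, the outward conormal derivative is given by $\langle Bu,h\rangle=E_0(u,H)-(Lu,H)$, where $H$ is any $H^1$ extension of $h$. Let $A$ be the Dirichlet realization of $L$, with eigenvalues $\lambda_l$ and real orthonormal eigenfunctions $\varphi_l$. For $f,h\in X$ write
$$f_l=\langle B\varphi_l,f\rangle,\qquad K_\lambda(f,h)=\sum_{\lambda_l=\lambda}f_lh_l,\qquad \Lambda_z(f,h)=\langle Bv_z^f,h\rangle .$$
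Here $v_z^f\in H^1(\Omega)$ solves $Lv=zv$ with boundary value $f$, and $z$ is not an eigenvalue.

Knowing the forms $K_\lambda$ amounts to knowing the list $\{\lambda_l,B\varphi_l|_\Gamma\}$ up to the choice of eigenbasis, with the eigenfunctions satisfying $B\varphi|_\Gamma=0$ left out. No measurement sees such eigenfunctions. By unique continuation there are none if $a$ is Lipschitz [BR] or if $m=2$ [A].

For $0<T\le\infty$ let $\mathcal F_T$ be the span of the sources $\chi(t)f$ with $\chi\in C_0^\infty(0,T)$ and $f\in X$. We consider
$$(\partial_t^2+L)u=0,\qquad(\partial_t+L)u=0,\qquad(i\partial_t+L)u=0, \tag{2}$$
with zero initial data and Dirichlet data in $\mathcal F_T$. The response operators $R^w,R^h,R^s$ send the source to $Bu|_\Gamma$. The energy fluxes of the wave and Schrödinger equations are
$$\Pi^w=\tfrac12E_0(u,\bar u)+\tfrac12(\partial_tu,\partial_t\bar u),\qquad \Pi^s=\tfrac12E_0(u,\bar u),$$
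evaluated at any time after the source is switched off. Fix $T>0$, however small. The data are the following.

**Elliptic data:**

i. The boundary spectral data $K_\lambda$, $\lambda\in\mathbf R$.

ii. The Gel'fand data $\Lambda_z$, $z\in\mathbf C\setminus\{\lambda_l\}$.

**Hyperbolic data:**

iii. The operator $R^w$ on $\mathcal F_\infty$.

iv. The flux $\Pi^w$ on $\mathcal F_\infty$.

**Parabolic data:**

v. The operator $R^h$ on $\mathcal F_T$, observed for $t<T$.

**Schrödinger data:**

vi. The operator $R^s$ on $\mathcal F_T$, observed for $t<T$.

vii. The flux $\Pi^s$ on $\mathcal F_T$.

Two kinds of data are *equivalent* in a class of media if any two media of the class that agree in one also agree in the other. A *multiplier* is an $H^{1/2}$-bounded bilinear form on $X$ that equals $\langle\sigma,fh\rangle$ for bounded $f,h$, where $\sigma\in H^{-1/2}_{loc}(\Gamma)$ is real. We denote it by $\sigma$ too.

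Our first result holds for all media and all spectra.

**Theorem 1** *The data i., iv. and vii. are equivalent, and the data ii., iii., v. and vi. are equivalent. Two media have the same data i. if and only if $\Lambda^1_z-\Lambda^2_z$ is a multiplier independent of $z$.*

The multiplier cannot be removed in this generality (Section 5.2). For smooth conductivity operators this was observed in [KKLM, Proposition 3].

For Riemannian media we go further. Cover $\Gamma$ by fixed charts in which $\Omega$ lies above a Lipschitz graph $x_m=\gamma(y)$. Use the coordinates $(y,n)\in Y\times(0,r_0)$, where $n=x_m-\gamma(y)$. Their Jacobian is one, so they preserve the Riemannian condition. We call a medium *regular at $\Gamma$* if, in each chart, the transformed matrix $a$ has a boundary value $a_0(y)$ such that, as $r\to0$ and $e\to0$,
$$\int_0^r\!\!\int_Y|a-a_0|^2\,dy\,dn=o(r^2),\qquad\int_{Y\cap(Y-e)}|a_0(y+e)-a_0(y)|^2dy=o(|e|). \tag{3}$$
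This holds if $\Gamma$ is $C^{1,s}$ with $s>1/2$ and $a$ is $C^s$ or $H^1$ near $\Gamma$. In the $H^1$ case, use the Poincaré inequality in $n$ and the fact that $H^{1/2}$ functions satisfy the second estimate. Thus discontinuous metrics are allowed, and (3) imposes nothing away from $\Gamma$.

**Theorem 2** *All the data i.–vii. are equivalent in each of the following classes:*

*(a) all Riemannian media, if $m=2$;*

*(b) Riemannian media regular at $\Gamma$, if $m\ge3$.*

We do not know whether (b) remains true without any regularity at $\Gamma$. We can, however, decide when the equivalence is stable. Say that spectral data *converge* if the measures $\sum_\lambda K_\lambda(f,h)\delta_\lambda$ converge vaguely for all $f,h\in X$.

**Theorem 3** *Consider Riemannian media satisfying (1) with a common $M$, and let $z\notin[-M,\infty)$.*

*(a) If $m=2$ and the spectral data of a sequence of such media converge to those of another, then $\Lambda^k_z(f,h)\to\Lambda_z(f,h)$ for all $f,h\in X$.*

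*(b) Let $m\ge3$, let $\Omega$ be the unit ball and let $\Gamma=\partial\Omega$. For a suitable $M$ there are smooth such media whose spectral data converge to those of $-\Delta$, while*
$$\Lambda^k_z(f,h)\to\Lambda^{-\Delta}_z(f,h)+\int_{\partial\Omega}fh\,dS .$$

Section 2 compares i. with ii. and contains the main ideas. Sections 3 and 4 treat the time-domain data by Laplace transforms and eigenfunction expansions, largely following [KKLM] and [KKL]. Section 5 gives extensions, including wave data on a finite time interval. Appendix 1 proves the asymptotic formula behind Theorem 2(b), and Appendix 2 proves Theorem 3.

## 2 Equivalence of the spectral and Gel'fand data

Put $z_0=-M-1$. Green's formula gives $(v_z^f,\varphi_l)=f_l/(z-\lambda_l)$, so
$$\sum_l\frac{|f_l|^2}{(\lambda_l-z_0)^2}\le C\|f\|^2_{H^{1/2}}. \tag{4}$$
It also gives $(\Lambda_z-\Lambda_{z_0})(f,h)=(z_0-z)(v_z^f,v_{z_0}^h)$. Hence
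$$\Lambda_z=\Lambda_{z_0}+\sum_\lambda\Big(\frac1{z-\lambda}-\frac1{z_0-\lambda}\Big)K_\lambda . \tag{5}$$

<u>*ii. → i.*</u> By (5), $K_\lambda$ is the residue of $\Lambda_z$ at $\lambda$. So the data i. agree whenever $\Lambda^1_z-\Lambda^2_z$ is independent of $z$.

<u>*i. → ii. up to a multiplier.*</u> We begin with an estimate of Agmon type.

**Lemma 1** *If $f,h\in X$ have disjoint supports, then $\Lambda_{-\tau^2}(f,h)=O(e^{-c\tau})$ as $\tau\to\infty$, for some $c>0$.*

**Proof.** We may take $f,h$ real. Choose real $H^1$ extensions $F,H$ whose supports are at distance $d>0$. Put $z=-\tau^2$, $w=v_z^f-F\in H_0^1$ and
$$\psi=\min\{\operatorname{dist}(\cdot,\operatorname{supp}F),d\},\qquad W=e^{\varepsilon\tau\psi}w,\qquad\varepsilon=1/(2M).$$
Testing the equation with $e^{2\varepsilon\tau\psi}w$ gives
$$E_z(W,W)-\varepsilon^2\tau^2\int(a\nabla\psi\cdot\nabla\psi)W^2=E_z(w,e^{2\varepsilon\tau\psi}w)=-E_z(F,W).$$
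Since $\varepsilon^2a\nabla\psi\cdot\nabla\psi\le\rho/4$, we get $\|\nabla W\|_{L^2}+\tau\|W\|_{L^2}\le C\tau$ for large $\tau$. Finally, $\psi=d$ on $\operatorname{supp}H$, so
$$\Lambda_z(f,h)=E_z(w,H)=e^{-\varepsilon\tau d}E_z(W,H)=O(\tau^2e^{-\varepsilon\tau d}).\qquad\square$$

Call a form on $X$ *local* if it vanishes on pairs with disjoint supports. The next lemma is a variant of Peetre's theorem on local operators.

**Lemma 2** *A real, symmetric, $H^{1/2}$-bounded local form $\mathcal C$ on $X$ is a multiplier. If it has finite rank, it is zero.*

**Proof.** In a chart, the Schwartz kernel of $\mathcal C$ is supported on the diagonal. By the structure theorem for distributions supported in a subspace [H, Theorem 2.3.5], on each relatively compact subset
$$\mathcal C(f,h)=\sum_{|j|\le k}\langle c_j,h\,\partial^jf\rangle$$
for smooth $f,h$, with distributions $c_j$. Thus $P(\xi)=\mathcal C(fe^{i\xi\cdot y},he^{-i\xi\cdot y})$ is a polynomial, whose part of degree $k$ is $\sum_{|j|=k}(i\xi)^j\langle c_j,fh\rangle$.

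Boundedness gives $|P(\xi)|\le C(1+|\xi|)$, so $c_j=0$ for $|j|\ge2$. For $f=h$, symmetry makes $P$ even. Hence $\langle c_j,f^2\rangle=0$ for $|j|=1$, and these $c_j$ vanish by polarization. Therefore
$$\mathcal C(f,h)=\mathcal C(fh,\chi),$$
where $\chi\in X$ is any Lipschitz cutoff equal to one near $\operatorname{supp}f$.

This identity extends to bounded $f,h\in X$ in the chart, since the products of their mollifications converge weakly in $H^{1/2}$ to $fh$. Locality and a partition of unity extend it to all bounded $f,h\in X$. So $\mathcal C$ is the multiplier given by $\langle\sigma,f\rangle=\mathcal C(f,\chi)$.

If $\operatorname{supp}\sigma$ is infinite, there are arbitrarily many nonzero distributions $f\sigma$ with disjoint supports, and the rank is infinite. If $\operatorname{supp}\sigma$ is finite, then $\sigma$ is a combination of point masses and their derivatives. No nonzero such combination lies in $H^{-1/2}(\mathbf R^{m-1})$, because $m\ge2$. $\square$

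**Proposition 1** *Suppose that $K^1_\lambda=K^2_\lambda$ for all $\lambda$ outside a finite set $S$. Then this holds for every $\lambda$, and $\Lambda^1_z-\Lambda^2_z=\sigma$ for a multiplier $\sigma$ independent of $z$.*

**Proof.** By (5),
$$\Lambda_z^1-\Lambda_z^2=\mathcal C+\sum_{\lambda\in S}\frac{K^1_\lambda-K_\lambda^2}{z-\lambda},$$
where $\mathcal C$ is real, symmetric and bounded. On a pair with disjoint supports this rational function decays faster than any power as $z\to-\infty$, by Lemma 1. So it vanishes identically. Thus $\mathcal C$ and the finite rank forms $K_\lambda^1-K_\lambda^2$ are local, and Lemma 2 applies. $\square$

Using large negative $z$ to dispose of finitely many eigenvalues goes back to Isozaki [I]. It remains to show that $\sigma=0$ in the two cases of Theorem 2.

<u>*i. → ii. in the plane.*</u> Here $\det a=1$. We use the classical inequality between Dirichlet energy and area, which is sharp for holomorphic maps.

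For a complex $U\in H^1(\Omega)$ with trace $f$, put
$$\mathcal A(f)=2\int_\Omega\det(\nabla\operatorname{Re}U,\nabla\operatorname{Im}U)\,dx,\qquad\mathcal DU=(1,i)\cdot a^{1/2}\nabla U .$$
The number $\mathcal A(f)$ depends only on $f$ and not on the medium. Since $\det a^{1/2}=1$,
$$\int_\Omega a\nabla U\cdot\nabla\bar U\,dx=\mathcal A(f)+\int_\Omega|\mathcal DU|^2dx .$$
Taking $U=v_z^f$ gives
$$\Lambda_z(f,\bar f)\ge\mathcal A(f),\qquad z\le z_0. \tag{6}$$

Let $D=\{|y|<r,\ 0<n<r\}$ be a box in a chart, with bottom side $I\subset\Gamma$. Let $v\in H^1(D)$ solve $\operatorname{div}(a\nabla v)=0$ with boundary values $n$. Then $v=0$ on $I$, and $v>0$ in $D$ by the strong maximum principle. Since $D$ is simply connected, there is a real $u\in H^1(D)$ with $J\nabla u=a\nabla v$, where $J$ is rotation by $\pi/2$. The identity $a^{1/2}Ja^{1/2}=J$ shows that $\Phi=u+iv$ satisfies $\mathcal D\Phi=0$.

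Let $\phi$ be real and Lipschitz, with compact support in $D\cup I$. Then $U_N=\phi e^{iN\Phi}$ belongs to $H^1(\Omega)\cap L^\infty$. Its trace $f_N\in X$ satisfies $|f_N|=|\phi|$, and $\mathcal DU_N=e^{iN\Phi}\mathcal D\phi$. By the Dirichlet principle,
$$\Lambda_z(f_N,\bar f_N)\le\mathcal A(f_N)+C|z|\int_{\operatorname{supp}\phi}e^{-2Nv}dx,\qquad z\le z_0. \tag{7}$$
The last integral tends to zero as $N\to\infty$. Together with (6), this proves that every planar Riemannian medium satisfies
$$\inf\big\{\Lambda_{z_0}(f,\bar f)-\mathcal A(f):\ f\in X,\ |f|=|\phi|\text{ on }\partial\Omega\big\}=0. \tag{8}$$

If $\Lambda^1_{z_0}-\Lambda^2_{z_0}=\sigma$, the two infima differ by $\langle\sigma,\phi^2\rangle$. So this number vanishes, and polarization gives $\sigma=0$.

<u>*i. → ii. for $m\ge3$.*</u> The role of (8) is taken by a sum rule. In a chart, write
$$a=\begin{pmatrix}a'&b\\b^T&\alpha\end{pmatrix},\qquad\beta=b/\alpha,\qquad G=\alpha a'-bb^T,\qquad G_0=\alpha\rho,\qquad Q=\operatorname{diag}(G,G_0).$$
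For $\zeta=(\xi,\tau)\in\mathbf R^{m-1}\times\mathbf R$ put $k(\zeta)=(Q\zeta\cdot\zeta)^{1/2}$. As $\det G=\alpha^{m-2}\det a$, the Riemannian condition is the vanishing of
$$\ell(a,\rho)=\log\det a-(m-2)\log\rho=\log\det G-(m-2)\log G_0. \tag{9}$$
Thus Riemannian pairs $c=(a,\rho)$ are smoothly parametrized by $(G,\alpha,\beta)$. These parameters range over a convex set, and $Q$ depends only on $G$.

Let $c_0(y)$ be the Riemannian pair given by $a_0(y)$. Let $c_N(y)$ be the Riemannian pair obtained by mollifying its parameters $(G,\alpha,\beta)$ at scale $1/N$.

Choose $W_1\in C_0^\infty(1,2)$ and a smooth function $W_2$ on $S^{m-1}$, depending only on $\theta_m$ and supported in $\theta_m>1/2$, such that
$$\int W_1r^{m-1}dr=1,\quad\int W_1r^mdr=0,\quad\int W_2\,d\theta=1,\quad\int W_2\theta_m^2\,d\theta=2-m .$$
Both are real, and they change sign. Put $W(r\theta)=W_1(r)W_2(\theta)$ and
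$$w_N(y,\zeta)=(\det Q)^{1/2}W(Q^{1/2}\zeta),\qquad Q=Q(c_N(y)).$$
This weight is supported in a fixed compact subset of $\{\tau>0\}$.

**Proposition 2** *Let $m\geq 3$ and let the medium be Riemannian and regular at $\Gamma$. Let $\phi,\chi\in C_0^\infty(Y)$ be real, with $\chi=1$ near $\operatorname{supp}\phi$. Then, for each $\zeta$ with $\tau>0$,*
$$\lim_{N\to\infty}N^{-1}\Lambda_{-N^2\tau^2}(\phi e^{iN\xi\cdot y},\chi e^{-iN\xi\cdot y})=\int\phi\,\big(Q(c_0(y))\zeta\cdot\zeta\big)^{1/2}dy. \tag{10}$$
*Moreover,*
$$\lim_{N\to\infty}\int\Lambda_{-N^2\tau^2}\big(\phi\,w_N(\cdot,\zeta)e^{iN\xi\cdot y},\chi e^{-iN\xi\cdot y}\big)\,d\zeta=0. \tag{11}$$

The proof is in Appendix 1. Suppose that $\Lambda_z^1-\Lambda^2_z=\sigma$ for two such media. The multiplier does not affect the limit (10). So the media have the same $G$ on the boundary, and hence the same weights $w_N$. Since $\int w_N\,d\zeta=1$, subtracting the two formulas (11) gives $\langle\sigma,\phi\rangle=0$. Thus $\sigma=0$.

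## 3 Equivalence of the hyperbolic and elliptic data

Write the equations (2) as $(p(\partial_t)+L)u=0$, with $p(s)=s^2$, $s$ or $is$. For the source $\chi(t)f$ the solution is $u=\chi v_{z_0}^f+w$, where
$$(p(\partial_t)+A)w=-(p(\partial_t)\chi+z_0\chi)v_{z_0}^f .$$
By Duhamel's formula, $w$ is smooth in $t$ with values in the domain of $A$, and its derivatives grow at most exponentially. Denote the Laplace transform by a tilde. For large $\operatorname{Re}s$ we have $\widetilde u(s)=\widetilde\chi(s)v^f_{-p(s)}$, so
$$\int_0^\infty e^{-st}\langle Bu(t),h\rangle\,dt=\widetilde\chi(s)\Lambda_{-p(s)}(f,h). \tag{12}$$
By Green's formula, the coefficients $u_l=(u,\varphi_l)$ satisfy
$$(p(\partial_t)+\lambda_l)u_l=-f_l\chi. \tag{13}$$
Below, $\widehat\chi(\omega)=\int e^{-i\omega t}\chi(t)\,dt$, and $f,h$ are real. All series converge absolutely, by (4) and the rapid decay of $\widehat\chi$.

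<u>*ii. ↔ iii.*</u> This follows from (12), the injectivity of the Laplace transform, and analyticity in $z$.

<u>*i. ↔ iv.*</u> Solving (13) gives the Hermitian form associated with $\Pi^w$:
$$\Pi^w[\chi f,\eta h]=\frac12\sum_\lambda K_\lambda(f,h)\iint\cos\big(\sqrt\lambda(t-t')\big)\chi(t)\overline{\eta(t')}\,dt\,dt'. \tag{14}$$
This is valid also for $\lambda\le0$. So i. determines iv.

Conversely, suppose that two media have the same $\Pi^w$. Take $\chi$ real and $\eta=\chi(\cdot-s)$. Then
$$\sum_\lambda(K^1_\lambda-K^2_\lambda)(f,h)\,\widehat\chi(\sqrt\lambda)\widehat\chi(-\sqrt\lambda)\cos(\sqrt\lambda s)=0,\qquad s\ge0.$$
The terms with $\lambda\ge0$ have a bounded sum. The finitely many terms with $\lambda<0$ grow at distinct exponential rates, so their coefficients vanish. Taking mean values against $\cos(\sqrt\lambda s)$ shows that the other coefficients vanish too. For each $\lambda$ we may choose $\chi$ with $\widehat\chi(\pm\sqrt\lambda)\ne0$. Hence $K^1_\lambda=K^2_\lambda$.

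## 4 Equivalence of the parabolic, Schrödinger and elliptic data

<u>*ii. → v., vi.*</u> This follows from (12).

<u>*v., vi. → ii.*</u> Fix a nonzero $\chi\in C_0^\infty(0,T/2)$. For $t\ge T/2$ the solution lies in the domain of $A$, on which $B$ is continuous. By (13), $\langle Bu(t),h\rangle$ equals
$$-\sum_\lambda K_\lambda(f,h)\widehat\chi(i\lambda)e^{-\lambda t}\qquad\text{or}\qquad i\sum_\lambda K_\lambda(f,h)\widehat\chi(\lambda)e^{i\lambda t}$$
for the heat and Schrödinger equations, respectively.

The first function is holomorphic for $\operatorname{Re}t>T/2$. The second is holomorphic in the upper half-plane and continuous up to the real axis. So each is determined by its values on $(T/2,T)$; for the second, apply the reflection principle to a difference of two such functions. The response to $\chi f$ is therefore known for all times, and (12) gives $\Lambda_z$.

<u>*i. ↔ vii.*</u> From (13),
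$$\Pi^s[\chi f,\eta h]=\frac12\sum_\lambda\lambda K_\lambda(f,h)\widehat\chi(\lambda)\overline{\widehat\eta(\lambda)}.$$
So i. determines vii.

Conversely, take $\chi\in C_0^\infty(0,T/2)$ and $\eta=\chi(\cdot-s)$ with $0<s<T/2$. The data give
$$\sum_\lambda\lambda K_\lambda(f,h)|\widehat\chi(\lambda)|^2e^{i\lambda s}$$
on an interval, hence for all real $s$ as above. Taking mean values and varying $\chi$, we obtain $K_\lambda$ for every $\lambda\ne0$. Proposition 1 with $S=\{0\}$ then determines $K_0$.

This completes the proofs of Theorems 1 and 2.

The last step needs $m\ge2$. Let $-d^2/dx^2+q$ on $(0,1)$ have a normalized Dirichlet eigenfunction $\varphi$ with eigenvalue zero, and put $\theta(x)=1+\int_0^x\varphi^2$. The potential $q-2(\log\theta)''$ has the same spectrum [PT]. Its normalized eigenfunctions are $\sqrt2\,\varphi/\theta$ and
$$\varphi_l-\varphi\,\theta^{-1}\int_0^x\varphi\varphi_l,\qquad\lambda_l\ne0.$$
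Their derivatives at the endpoints are unchanged for $\lambda_l\ne0$, but changed for the eigenvalue zero. So in dimension one, vii. does not determine i.

## 5 Generalizations

### 5.1 Waves on a finite time interval

Wave data cannot be continued analytically in time, but they are equivalent on each time interval separately.

**Proposition 3** *Let $0<T<\infty$. Two media have the same flux $\Pi^w$ on $\mathcal F_T$ if and only if, for $t<T$, the difference $R^w_1-R^w_2$ is a time-independent multiplier. In the two classes of Theorem 2 this multiplier is zero.*

**Proof.** The flux of a source $\mathbf f$ is $\operatorname{Re}\int\langle R^w\mathbf f,\partial_t\bar{\mathbf f}\rangle dt$. A multiplier contributes a total derivative to this integral, which proves one direction.

For the converse, put
$$S(t)=\sum_\lambda\frac{K_\lambda(f,h)}{(\lambda-z_0)^2}\,\frac{\sin\sqrt\lambda t}{\sqrt\lambda}.$$
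This function is odd and $C^1$, and (4) bounds it by $Ce^{C|t|}\|f\|_{H^{1/2}}\|h\|_{H^{1/2}}$. Formula (5) becomes
$$\Lambda_{-s^2}(f,h)=\Lambda_{z_0}(f,h)+(s^2+z_0)S'(0)-(s^2+z_0)^2\widetilde S(s).$$
By (14), the flux determines the distribution
$$(\partial_t^2+z_0)^2S'=\sum_\lambda K_\lambda(f,h)\cos\sqrt\lambda t$$
on $(-T,T)$. So $D=S^1-S^2$ agrees on $(-T,T)$ with an odd solution $D_0$ of $(\partial_t^2+z_0)^2D_0=0$ on $\mathbf R$. These solutions form a two-dimensional space, so $D_0$ depends boundedly on $(f,h)$. Also, $(s^2+z_0)^2\widetilde D_0(s)$ equals $D'(0)s^2$ plus a constant. Therefore
$$(\Lambda^1_{-s^2}-\Lambda^2_{-s^2})(f,h)=\mathcal C(f,h)-(s^2+z_0)^2\int_T^\infty e^{-st}(D-D_0)\,dt, \tag{15}$$
with $\mathcal C$ real, symmetric and bounded.

For real $s=\tau\to\infty$, the last term is $O(e^{-\tau T/2})\|f\|_{H^{1/2}}\|h\|_{H^{1/2}}$. By Lemmas 1 and 2, $\mathcal C$ is a multiplier $\sigma$. By (12) and (15), $R^w_1-R^w_2=\sigma$ for $t<T$.

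The exponentially small error does not affect (10) or (11), so $\sigma=0$ in case (b).

In case (a), use (6) for the first medium and (7) for the second, with $z=-\tau^2$. Harnack chains give $v\ge cn^\nu$ on $\operatorname{supp}\phi$ for some $\nu>0$. So the error in (7) is $O(\tau^2N^{-1/\nu})$, while $\|f_N\|_{H^{1/2}}\le CN$. Taking $N=\tau^{3\nu}$ and letting $\tau\to\infty$ gives $\langle\sigma,\phi^2\rangle\ge0$. Interchanging the media gives $\sigma=0$. $\square$

### 5.2 Gauge transformations and non-Riemannian media

Let $\Omega$ be the unit ball and $\kappa=(3-|x|^2)/2$. For the medium
$$(a,\rho,q)=(\kappa^2I,\ \kappa^2,\ m/\kappa) \tag{16}$$
we have $Lv=-\kappa^{-1}\Delta(\kappa v)$. On the boundary, $\kappa=1$ and $Bv=\partial_\nu(\kappa v)+v$. So its Dirichlet-to-Neumann form exceeds that of $-\Delta$ by $\int fh\,dS$. Thus a multiplier does occur in Theorem 1. The following assumptions exclude it without any regularity.

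**Proposition 4** *For every $m\geq2$, the data i.–vii. are equivalent (a) among media with $a$ prescribed near $\Gamma$, and (b) among media with $q=0$, if $\Gamma=\partial\Omega$.*

**Proof.** In case (b), $\Lambda^j_0(f,1)=0$ for both media, so $\sigma=0$.

In case (a), let $\phi\in X$ be nonnegative and Lipschitz. Write $\phi^2=\sum\phi_j^2$ with Lipschitz functions $0\le\phi_j\le\phi$, whose supports have diameter at most $\varepsilon$ and uniformly bounded overlap. Let $v_j=v_{z_0}^{\phi_j}$ for the second medium. Let $\eta$ be a smooth cutoff, equal to one near $\operatorname{supp}\phi$, such that $a_1=a_2$ on $\Omega\cap\operatorname{supp}\eta$. We have
$$E^2_{z_0}(\eta v_j,\eta v_j)=\Lambda^2_{z_0}(\phi_j,\phi_j)+\int(a_2\nabla\eta\cdot\nabla\eta)v_j^2 .$$
So the Dirichlet principle for the first medium gives $\langle\sigma,\phi^2\rangle\le C\sum\int v_j^2$.

By the maximum principle, $v_j\ge0$ and $\sum v_j\le C$. Since points have zero $H^1$ capacity, each $\phi_j$ is dominated by a function whose $H^{1/2}$ norm tends to zero with $\varepsilon$, uniformly in $j$. Comparison and the interior supremum estimate then give $\max_jv_j\to0$ in $\Omega$. By dominated convergence, $\langle\sigma,\phi^2\rangle\le0$. Interchange the media and polarize to get $\sigma=0$. $\square$

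Case (b) is closely related to the Doob–Naïm formula, which expresses the boundary energy as a pure jump form; see [KM].

### 5.3 Edges and interfaces

In Theorem 2(b) it suffices to assume regularity on $\Gamma\setminus Z$, where $Z$ is closed and has finite $(m-2)$-dimensional Hausdorff measure. Indeed, $\sigma$ is then supported in $Z$. Such a set has zero $H^{1/2}$ capacity in $\mathbf R^{m-1}$ [AH, Theorem 5.1.9], so it supports no nonzero distribution in $H^{-1/2}_{loc}$. This covers Lipschitz polyhedra, and piecewise smooth metrics whose interfaces meet the boundary transversally.

## 6 Appendix 1

We prove Proposition 2. Oscillating test functions are a standard tool in boundary determination; see [B]. Here their amplitudes are chosen so that all terms linear in the variation of the metric cancel.

On a neighbourhood of $\operatorname{supp}\chi$, the assumptions (3) give
$$\int|\nabla c_N|^2dy=o(N),\qquad N^2\iint|c-c_N|^2e^{-\varepsilon Nn}\,dn\,dy=o(1) \tag{17}$$
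for every $\varepsilon>0$. The first estimate and the bound $\int|c_N-c_0|^2dy=o(1/N)$ follow from the translation estimate in (3). The second follows from this bound and the first part of (3), after integration by parts in $n$.

From now on $G,Q,\alpha,\beta,k$ are evaluated at $c_N(y)=(a_N,\rho_N)$. Put
$$\mu=k/\alpha+i\beta\cdot\xi,\qquad p=(i\xi,-\mu),\qquad t=-k\beta+iG\xi/\alpha .$$
Direct computation gives
$$a_Np=(t,-k),\qquad a_Np\cdot p=\rho_N\tau^2. \tag{18}$$
Let $dQ$ be the differential of $c\mapsto Q$ at $c_N$. Using $|\mu|^2=(a_N'\xi\cdot\xi+\rho_N\tau^2)/\alpha$, we also get, for any pair $\tilde c=(\tilde a,\tilde\rho)$,
$$\tilde ap\cdot\bar p+\tilde\rho\tau^2=\alpha^{-1}dQ(\tilde c)\zeta\cdot\zeta. \tag{19}$$
For $\tilde c=c_N$ the right side is $2k^2/\alpha$.

**Lemma 3** *Let $\zeta$ range over a compact subset of $\{\tau>0\}$. Let $\psi=\psi_{N,\zeta}(y)$ be real, smooth, uniformly bounded and supported in $\operatorname{supp}\phi$, with $|\nabla\psi|\le C(1+|\nabla c_N|)$. Then, uniformly in $\zeta$,*
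$$\Lambda_{-N^2\tau^2}(\psi e^{iN\xi\cdot y},\chi e^{-iN\xi\cdot y})=N\int\psi k\,dy+I_1+I_2+o(1),$$
*where*
$$I_1=N^2\iint\psi\,\alpha^{-1}e^{-2Nnk/\alpha}\,dQ(c-c_N)\zeta\cdot\zeta\,dn\,dy,$$
$$I_2=\int\Big(\frac\alpha{2k}\,\bar t\cdot\nabla\psi-\frac{\alpha^2}{2k^2}\,\psi\operatorname{Re}(t\cdot\nabla\bar\mu)\Big)dy .$$

**Proof.** Put $z=-N^2\tau^2$, $\mathcal E=e^{N(i\xi\cdot y-\mu n)}$, $U=\psi\mathcal E$ and $V=\chi\bar{\mathcal E}$. We cut off $U$ and $V$ near $n=r_0$; this changes everything below by exponentially small terms, which we omit. We have
$$\nabla U=(N\psi p+e)\mathcal E,\qquad e=(\nabla\psi-Nn\psi\nabla\mu,\,0).$$
By (17),
$$\|e\mathcal E\|_{L^2}=o(1),\qquad\|N\chi(c-c_N)\mathcal E\|_{L^2}=o(1). \tag{20}$$
The corresponding statements hold for $V$.

Let $\|\theta\|_N=\|\nabla\theta\|_{L^2}+N\|\theta\|_{L^2}$. For $\theta\in H_0^1(\Omega)$, (20) gives
$$E_z(U,\theta)=\int\psi\mathcal E\,\big(Na_Np\cdot\nabla\theta+N^2\tau^2\rho_N\theta\big)+o(1)\|\theta\|_N .$$
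Integrate by parts. The leading terms cancel by (18). What remains is the integral of $\theta$ against a function bounded by
$$CN(1+Nn)(1+|\nabla c_N|)|\mathcal E|$$
on $\operatorname{supp}\phi$. By (17), this function has $L^2$ norm $o(N)$. Hence $E_z(U,\theta)=o(1)\|\theta\|_N$.

Let $r=U-v_z^f$ and $r'=V-v_z^h$, where $f,h$ are the traces of $U,V$. Coercivity gives $\|r\|_N=o(1)$, and likewise $\|r'\|_N=o(1)$. Therefore
$$\Lambda_z(f,h)=E_z(U,V)-E_z(r,r')=E_z(U,V)+o(1).$$

On $\operatorname{supp}\psi$ we have $\nabla V=(N\bar p+e')\bar{\mathcal E}$, with $e'=(-Nn\nabla\bar\mu,0)$. Expand $E_z(U,V)$. The terms containing $q$, or both $e$ and $e'$, are $o(1)$.

By (19), the term $N^2\psi(ap\cdot\bar p+\rho\tau^2)|\mathcal E|^2$ contributes $N\int\psi k\,dy+I_1$.

In the two cross terms, (20) allows us to replace $a$ by $a_N$. By (18), their sum is then
$$N\big(\bar t\cdot\nabla\psi-2Nn\psi\operatorname{Re}(t\cdot\nabla\bar\mu)\big)e^{-2Nnk/\alpha}.$$
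Its integral is $I_2$. $\square$

Take first $\psi=\phi$. By (17) and the Cauchy–Schwarz inequality, $I_1$ and $I_2$ are $o(N^{1/2})$. This proves (10).

For (11), take $\psi=\phi w_N$ and integrate in $\zeta$. The conditions on $W_2$ imply $\int W_2\,\theta\theta^Td\theta=\operatorname{diag}(1,\dots,1,2-m)$. So the substitution $Q^{1/2}\zeta=r\theta$ gives
$$\int w_N\,d\zeta=1,\qquad\int w_Nk\,d\zeta=0,$$
and, for every continuous $F$ on $(0,\infty)$,
$$\int w_NF(k)\,\zeta\zeta^Td\zeta=C_F\operatorname{diag}\Big(G^{-1},\frac{2-m}{G_0}\Big),\qquad C_F=\int W_1F\,r^{m+1}dr. \tag{21}$$
Comparing with (9), we obtain the key identity
$$\int w_NF(k)\,dQ(\tilde c)\zeta\cdot\zeta\,d\zeta=C_F\,d\ell(\tilde c), \tag{22}$$
where $d\ell$ is the differential of $\ell$ at $c_N$.

The term $N\int\psi k\,dy$ integrates to zero.

For $I_1$, use (22) with $F(r)=e^{-2Nnr/\alpha}$, so that $|C_F|\le Ce^{-2Nn/\alpha}$. Both $c$ and $c_N$ are Riemannian, so $\ell(c)=\ell(c_N)=0$. By Taylor's formula,
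$$|d\ell(c-c_N)|\le C|c-c_N|^2 .$$
Hence $\int I_1\,d\zeta=o(1)$ by (17).

The imaginary part of $I_2$ is odd in $\xi$, since $w_N$ is even in $\xi$. So it integrates to zero. The real part is
$$\frac12\int\Big[-\alpha\beta\cdot\nabla\psi+\psi\Big(\alpha\beta\cdot\nabla\log k-\beta\cdot\nabla\alpha-\frac\alpha{k^2}G\xi\cdot\nabla(\beta\cdot\xi)\Big)\Big]dy .$$
Formulas (21) and (22) with $F(r)=r^{-2}$ give
$$\int w_N\nabla\log k\,d\zeta=\tfrac12\nabla\big(\ell(c_N)\big)=0,\qquad\int\frac{w_N}{k^2}\,G\xi\cdot\nabla(\beta\cdot\xi)\,d\zeta=\operatorname{div}\beta .$$
Thus $\int I_2\,d\zeta=-\frac12\int\operatorname{div}(\phi\alpha\beta)\,dy=0$. This proves (11).

## 7 Appendix 2

We prove Theorem 3 using H-convergence [MT]. The matrices $a_k$ H-converge to $a$ if $a_k\nabla v_k\rightharpoonup a\nabla v$ in $L^2$ whenever $v_k\rightharpoonup v$ in $H^1$ and $\operatorname{div}(a_k\nabla v_k)$ is precompact in $H^{-1}$. The set of symmetric matrices satisfying (1) is sequentially compact for this convergence. In the plane, H-convergence of $a_k$ to $a$ implies that of $a_k/\det a_k$ to $a/\det a$ [FM]. So the condition $\det a=1$ passes to the limit.

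Suppose that $a_k$ H-converges to $a$, and that $\rho_k\to\rho$ and $q_k\rho_k\to q\rho$ weakly-$*$. For $z\notin[-M,\infty)$, the solutions $v^f_z$ of the media in the sequence are bounded in $H^1$. By Rellich's theorem and H-convergence, they converge in $L^2$ to the solution of the limit medium, and their fluxes converge weakly. Hence
$$\Lambda_z^k(f,h)\to\Lambda_z(f,h).$$
For real $f$, formula (5) shows that $-\Lambda_z(f,f)$ is a Herglotz function with representing measure $\sum K_\lambda(f,f)\delta_\lambda$. Pointwise convergence of Herglotz functions implies vague convergence of their measures. By polarization, the spectral data converge too.

(a) Every subsequence has a further subsequence that converges in the above sense. Its limit is Riemannian and has the prescribed limiting spectral data. By Theorem 2(a), it has the prescribed $\Lambda_z$. So the whole sequence $\Lambda^k_z(f,h)$ converges to $\Lambda_z(f,h)$.

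(b) Let $\kappa$ be as in (16). Since $\kappa>1$ in the open ball, the equation
$$\frac1{2\pi}\int_0^{2\pi}e^{s(x)\sin t}dt=\kappa(x)^2$$
defines a bounded, smooth, positive function $s$ there. Choose $\eta_k\in C_0^\infty(\Omega)$ with $0\le\eta_k\le1$ and $\eta_k=1$ for $|x|\le1-1/k$. Put $\theta_k=\exp(\eta_ks\sin kx_1)$ and
$$a_k=\operatorname{diag}(\kappa^2,\theta_k,\theta_k^{-1},\kappa^2,\dots,\kappa^2),\qquad\rho_k=\kappa^2,\qquad q_k=m/\kappa .$$
These media are smooth and satisfy (1) with a common $M$. They are Riemannian, because $\det a_k=\kappa^{2(m-2)}$.

Both $\theta_k$ and $\theta_k^{-1}$ tend weakly-$*$ to $\kappa^2$. They oscillate only in $x_1$, so the divergences of the columns of $a_k$ are locally bounded, uniformly in $k$. By the div–curl lemma, $a_k$ H-converges to $\kappa^2I$.

The limit medium is therefore (16). Its spectral data are those of $-\Delta$, and its Dirichlet-to-Neumann form is $\Lambda_z^{-\Delta}(f,h)+\int fh\,dS$. This proves Theorem 3. $\square$

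## References

[A] G. Alessandrini, Strong unique continuation for general elliptic equations in 2D, *J. Math. Anal. Appl.* 386 (2012), 669–676.

[AH] D. Adams, L. Hedberg, *Function Spaces and Potential Theory*, Springer, 1996.

[B] R. Brown, Recovering the conductivity at the boundary from the Dirichlet to Neumann map: a pointwise result, *J. Inverse Ill-Posed Probl.* 9 (2001), 567–574.

[BR] J. Behrndt, J. Rohleder, An inverse problem of Calderón type with partial data, *Comm. PDE* 37 (2012), 1141–1159.

[CK] B. Canuto, O. Kavian, Determining coefficients in a class of heat equations via boundary measurements, *SIAM J. Math. Anal.* 32 (2001), 963–986.

[F] N. Filonov, Second-order elliptic equation of divergence form having a compactly supported solution, *J. Math. Sci.* 106 (2001), 3078–3086.

[FM] G. Francfort, F. Murat, Optimal bounds for conduction in two-dimensional, two-phase, anisotropic media, in *Non-Classical Continuum Mechanics*, Cambridge Univ. Press, 1987.

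[H] L. Hörmander, *The Analysis of Linear Partial Differential Operators I*, Springer, 1983.

[I] H. Isozaki, Some remarks on the multi-dimensional Borg–Levinson theorem, *J. Math. Kyoto Univ.* 31 (1991), 743–753.

[KK] A. Katchalov, Y. Kurylev, Multidimensional inverse problem with incomplete boundary spectral data, *Comm. PDE* 23 (1998), 55–95.

[KKL] A. Katchalov, Y. Kurylev, M. Lassas, *Inverse Boundary Spectral Problems*, Chapman & Hall/CRC, 2001.

[KKLM] A. Katchalov, Y. Kurylev, M. Lassas, N. Mandache, Equivalence of time-domain inverse problems and boundary spectral problems, *Inverse Problems* 20 (2004), 419–436. Statements are cited from arXiv:math/0202225.

[KM] N. Kajino, M. Murugan, Heat kernel estimates for boundary traces of reflected diffusions on uniform domains, arXiv:2312.08546.

[KOSY] Y. Kian, L. Oksanen, E. Soccorsi, M. Yamamoto, Global uniqueness in an inverse problem for time fractional diffusion equations, arXiv:1601.00810.

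[MT] F. Murat, L. Tartar, H-convergence, in *Topics in the Mathematical Modelling of Composite Materials*, Birkhäuser, 1997.

[NSU] A. Nachman, J. Sylvester, G. Uhlmann, An $n$-dimensional Borg–Levinson theorem, *Comm. Math. Phys.* 115 (1988), 595–605.

[O] E. M. Ouhabaz, A "milder" version of Calderón's inverse problem for anisotropic conductivities and partial data, arXiv:1501.07364.

[PT] J. Pöschel, E. Trubowitz, *Inverse Spectral Theory*, Academic Press, 1987.

[Y] L. Ylinen, Uniqueness and nonuniqueness in the disjoint data inverse problem: a sharp spectral threshold, arXiv:2610.00871.
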